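\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Wreg}{\mathcal{W}^{\mathrm{reg}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Entire majorants of weights]{Entire majorants of weights in the Bernstein approximation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein's problem of 1924 is to describe the weights $w$ on $\R$ for which polynomials are dense in the space $C^{\,0}_w$. A weight is called regular if they are dense in $C^{\,0}_{(1+x^2)^nw}$ for every $n\ge0$. A.~Bakan and J.~Prestin proved that, for each $\varepsilon>0$, a regular weight has a regular $C^\infty$ majorant exceeding $\e^{-\varepsilon|x|}$. We prove that it has a regular majorant $1/|E|$, where $E$ is an entire function of minimal exponential type. In fact, $w$ is regular if and only if $w\le 1/|E|$ for such a function $E$ which has a divergent logarithmic integral and is a constant multiple of a product $\prod(1+\ii Q_n)$ with real polynomials $Q_n$. The restriction on the growth of $E$ is best possible, and we determine exactly which lower bounds and which local Lipschitz bounds can be required of a majorant. On $\R^d$, $d\ge2$, smoothing is shown to be impossible: there is a regular weight without any continuous regular majorant.
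\end{abstract}

\maketitle

\section{Introduction}

By a \emph{weight} on $\R^d$ we mean a bounded upper semi-continuous function $w:\R^d\to[0,+\infty)$ such that the set $S_w:=\{w>0\}$ is unbounded and $|x|^nw(x)\to0$ as $|x|\to\infty$ for every $n\ge0$. The space $C^{\,0}_w$ consists of the real continuous functions $f$ with $wf\to0$ at infinity, and carries the seminorm $\|f\|_w:=\sup w|f|$. We use this notation for complex-valued $f$ as well. The set of polynomials with real coefficients is denoted by $\PP$. Unless stated otherwise, $d=1$.

S.~Bernstein \cite{bern} posed in 1924 the problem of deciding for which $w$ the set $\PP$ is dense in $C^{\,0}_w$. The classical criteria of Akhiezer--Bernstein, Pollard, Mergelyan and de~Branges are presented in \cite[Chapter~VI]{k}, and a more recent one is due to A.~Poltoratski \cite{polt}. The following notions come from the work of A.~Borichev and M.~Sodin \cite{bs}.

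\begin{definition}
A weight $w$ on $\R^d$ is \emph{regular}, written $w\in\Wreg(\R^d)$, if $\PP$ is dense in $C^{\,0}_{(1+|x|^2)^nw}$ for all $n\ge0$. For $1\le p<\infty$, a non-negative Borel measure $\mu$ with finite moments is \emph{$p$-regular} if $\PP$ is dense in $L_p((1+|x|^2)^{np}\dd\mu)$ for all $n\ge0$.
\end{definition}

Continuous functions with compact support are dense in all these spaces. Consequently, a weight bounded above by a constant multiple of a regular weight is regular. The weights on $\R$ for which $\PP$ is dense but which are not regular have discrete support \cite{m} and were completely described in \cite{bs}. Thus only a regular weight can have a continuous majorant for which $\PP$ is dense. The next two theorems say that such majorants do exist.

\begin{thmx}[M.~Sodin, 1996 \cite{s}]\label{tha}
For $w\in\Wreg(\R)$ and $\varepsilon>0$ the weight $w(x)+\e^{-\varepsilon|x|}$ is regular.
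\end{thmx}

\begin{thmx}[A.~Bakan and J.~Prestin, 2016 \cite{bp}]\label{thb}
For $w\in\Wreg(\R)$ and $\varepsilon>0$ the function $w(x)+\e^{-\varepsilon|x|}$ has a majorant $W_\varepsilon\in C^\infty(\R)\cap\Wreg(\R)$.
\end{thmx}

By a theorem of M.~Riesz, a measure $\mu$ on $\R$ is $2$-regular precisely when all the measures $(1+x^2)^n\dd\mu$ are determined by their moments. Such $\mu$ is said to have \emph{infinite index of determinacy}, and every non-discrete determinate measure has this property \cite{bd}. A question of C.~Berg on compactly supported perturbations was answered as follows.

\begin{thmx}[P.~Yuditskii, 2000 \cite{y}]\label{thc}
If $\mu$ has infinite index of determinacy and $\int\e^{\varepsilon|x|}\dd\nu<\infty$ for some $\varepsilon>0$, then $\mu+\nu$ has infinite index of determinacy.
\end{thmx}

Borichev and Sodin \cite{bs2} also allowed exponentially small displacements of mass, both for polynomials and for exponentials with bounded frequencies. For the latter problem they showed by examples that the exponential scale is sharp.

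We shall find one majorant which accounts for Theorems~\ref{tha}, \ref{thb} and~\ref{thc} at once, and whose existence characterizes regularity. Neither these theorems nor de~Branges' theorem will be used. Recall that an entire function $E$ has \emph{minimal exponential type} if $E(z)=O(\e^{\varepsilon|z|})$ for each $\varepsilon>0$.

\begin{definition}
The class $\FF$ consists of the entire functions of minimal exponential type of the form
\begin{equation}\label{class}
E(z)=c\prod_{n\ge1}\bigl(1+\ii Q_n(z)\bigr),\qquad c>0,\quad Q_n\in\PP,
\end{equation}
where $\sum|Q_n|$ converges locally uniformly in $\C$, which satisfy
\begin{equation}\label{div}
\int_\R\frac{\log|E(x)|}{1+x^2}\dd x=+\infty .
\end{equation}
\end{definition}

Note that $|E|\ge c$ on $\R$. The first of our two lemmas is a variant of a classical sufficient condition, which goes back to Bernstein for reciprocals of even power series with non-negative coefficients (see \cite[Chapter~VI]{k}).

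\begin{lemma}\label{lm1}
If $E\in\FF$, then $1/|E|\in\Wreg(\R)$.
\end{lemma}

The second lemma is the main step. For $Q\in\PP$ with $Q(0)=0$ put
\[
I(Q):=\frac1\pi\int_\R\frac{\log|1+\ii Q(x)|}{x^2}\dd x\in[0,+\infty).
\]

\begin{lemma}\label{lm2}
Let $\|\cdot\|$ denote either $\|\cdot\|_w$ with $w\in\Wreg(\R)$, or the norm of $L_p(\mu)$ with a $p$-regular measure $\mu$. For every complex polynomial $A$ and all $\varepsilon,\delta,R>0$ there exists $Q\in\PP$ with $Q(0)=0$ such that
\begin{equation}\label{block}
\|AQ\|\le\delta,\qquad \max_{|z|\le R}|Q(z)|\le\delta,\qquad I(Q)=\varepsilon,\qquad
|Q(z)|\le\e^{2\varepsilon|z|}\ \ (z\in\C).
\end{equation}
\end{lemma}

Both lemmas are proved in Section~\ref{sec3}. They lead quickly to our main result.

\begin{theorem}\label{th1}
A weight $w$ on $\R$ is regular if and only if there exists $E\in\FF$ such that
\[
w(x)\le W(x):=\frac1{|E(x)|},\qquad x\in\R .
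\]
The majorant $W$ is then itself a regular weight.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow from Lemma~\ref{lm1}. For necessity we show that, for either seminorm of Lemma~\ref{lm2}, there is $G\in\FF$ with $\|G\|<\infty$.

Set $G_0:=1$ and $R_0:=0$. Given the polynomial $G_{n-1}$, choose $R_n\ge R_{n-1}+1$ so that
\[
|G_{n-1}(z)|\le\e^{|z|/n},\qquad |z|\ge R_n .
\]
Let $Q_n$ be given by Lemma~\ref{lm2} for $A=G_{n-1}$, $\varepsilon=1/n$, $\delta=2^{-n}$, $R=R_n$, and put $G_n:=G_{n-1}(1+\ii Q_n)$. Since $|Q_n(z)|\le2^{-n}$ for $|z|\le R_n$, the series $\sum|Q_n|$ converges locally uniformly and $G:=\lim G_n$ is entire. If $R_n\le|z|\le R_{n+1}$, then
\[
|G(z)|\le\e^{|z|/n}\bigl(1+\e^{2|z|/n}\bigr)\prod_{m>n}(1+2^{-m})\le2\,\e^{1+3|z|/n}.
\]
Hence $G$ has minimal exponential type. By monotone convergence,
\[
\frac1\pi\int_\R\frac{\log|G(x)|}{x^2}\dd x=\sum_{n\ge1}I(Q_n)=\sum_{n\ge1}\frac1n=+\infty .
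\]
On $[-1,1]$ the Schwarz lemma gives $|Q_n(x)|\le2^{-n}|x|$, so that $\log|G(x)|\le x^2$ there. The divergence therefore comes from $|x|\ge1$, and $G$ satisfies \eqref{div}. Thus $G\in\FF$.

Finally, $\|G_n-G_{n-1}\|=\|G_{n-1}Q_n\|\le2^{-n}$ and $|G_n|$ increases to $|G|$ on $\R$. Hence $\|G\|\le\|1\|+1$. For $\|\cdot\|=\|\cdot\|_w$ it remains to take $E:=G/(\|1\|_w+1)$.
\end{proof}

Like the classical criteria, Theorem~\ref{th1} is an existence statement and not an explicit test. The Akhiezer--Bernstein criterion already supplies polynomials bounded by $1/w$ with arbitrarily large logarithmic integrals, and Bakan \cite{b} built semi-continuous weights by summing a series formed from approximating polynomials. The new point is the control in the complex plane, which makes the limit entire and of minimal type. It has the following consequences on the real axis, proved in Section~\ref{sec4}.

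\begin{corollary}\label{cor1}
The majorant $W$ of Theorem~\ref{th1} is real analytic. For every $\varepsilon>0$ there exists $C_\varepsilon\ge1$ such that, with $r_\varepsilon(x):=\e^{-\varepsilon|x|}/C_\varepsilon$, we have for all $x\in\R$
\begin{gather}
W(x)\ge r_\varepsilon(x),\label{c1}\\
W(x)/2\le W(x+t)\le2W(x),\qquad |t|\le r_\varepsilon(x),\label{c2}\\
|W^{(k)}(x)|\le2\,k!\;r_\varepsilon(x)^{-k}\,W(x),\qquad k\ge1.\label{c3}
\end{gather}
\end{corollary}

In particular, Theorem~\ref{thb} holds with $W_\varepsilon=(1+C_\varepsilon)W$, where $W$ does not depend on $\varepsilon$. In \cite[Corollary~1]{bp} the first derivative of $W_\varepsilon$ is estimated by means of a larger auxiliary weight. Inequality \eqref{c3} estimates all derivatives by means of the majorant itself.

We show next that no prescribed subexponential function can replace $\e^{\varepsilon|x|}$ in these statements. This rests on an example constructed in Section~\ref{sec5}.

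\begin{lemma}\label{lm3}
Let $\xi_j\in\R$ and $\tau_j\ge0$ satisfy $|\xi_j|\to\infty$ and $\tau_j/|\xi_j|\to0$. Then there exist a subsequence $x_n=\xi_{j_n}$, numbers $N_n\ge n(1+\tau_{j_n})$ and a weight $w\in\Wreg(\R)$ with discrete support, $\sum_{u\in S_w}u^{-2}<\infty$, such that
\begin{equation}\label{peak}
w(y_n)\ge\e^{-N_n/n},\qquad y_n:=x_n+\e^{-N_n/3},\qquad n\ge1,
\end{equation}
while every $W\in\Wreg(\R)$ with $W\ge w$ satisfies
\begin{equation}\label{dip}
\sup_{[x_n-1,\,x_n]}W\le\e^{-N_n/2}\quad\text{for infinitely many }n.
\end{equation}
\end{lemma}

\begin{theorem}\label{th2}
Let $h:\R\to[1,+\infty)$ be any function, and put
\[
\gamma:=\liminf_{|x|\to\infty}\frac{\log h(x)}{|x|}.
\]
For weights $W\ge w$ consider the following conditions at a point $x$:
\begin{itemize}
\item[(a)] $W(x)\ge1/h(x)$;
\item[(b)] $W(x)\ge w(x+t)$ whenever $|t|\le1/h(x)$;
\item[(c)] $|W(x+t)-W(x)|\le h(x)|t|$ whenever $|t|\le1$.
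\end{itemize}
If $\gamma>0$, then every regular $w$ has a regular majorant, independent of $h$, which satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} for all large $|x|$.

If $\gamma=0$, then there is a regular $w$ such that every regular majorant of $w$ violates each of {\rm(a)}, {\rm(b)} and {\rm(c)} for arbitrarily large $|x|$, and satisfies no uniform H\"older condition on $\R$.
\end{theorem}

\begin{proof}
For $\gamma>0$ take the majorant $2/|E|$ and apply Corollary~\ref{cor1} with $\varepsilon<\gamma$. Since $h(x)\e^{-\varepsilon|x|}\to\infty$, conditions (a), (b) and (c) follow for large $|x|$ from \eqref{c1}, \eqref{c2} and \eqref{c3}, respectively.

For $\gamma=0$ choose $\xi_j$ with $|\xi_j|\to\infty$ and $\tau_j:=\log h(\xi_j)=o(|\xi_j|)$, and let $w$ be given by Lemma~\ref{lm3}. Then $h(x_n)\le\e^{N_n/n}$. Let $W\ge w$ be regular. For all large $n$ satisfying \eqref{dip},
\[
W(x_n)\le\tfrac12\e^{-N_n/n}<\min\{1/h(x_n),\,w(y_n)\},\qquad 0<y_n-x_n\le1/h(x_n).
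\]
So (a) and (b) fail at $x_n$. Moreover, for $0<a\le1$,
\[
\frac{W(y_n)-W(x_n)}{(y_n-x_n)^a}\ge\tfrac12\,\e^{aN_n/3-N_n/n},
\]
and the ratio of the right-hand side to $h(x_n)$ tends to infinity. This excludes (c) and every H\"older condition.
\end{proof}

By (a), for any given $\eta(r)\to0$ one cannot require in Theorem~\ref{th1} that $\log|E(x)|\le\eta(|x|)|x|$ for large $|x|$. In this sense minimal exponential type is the exact growth restriction.

For measures we obtain a characterization which strengthens \cite[Corollary~2]{bp}, together with Theorem~\ref{thc} and its converse.

\begin{corollary}\label{cor2}
Let $1\le p<\infty$. All measures below are non-negative measures on $\R$ with finite moments.
\begin{itemize}
\item[(i)] A measure $\mu$ is $p$-regular if and only if $\int|E|^p\dd\mu<\infty$ for some $E\in\FF$.
\item[(ii)] For a measure $\nu$, the sum $\mu+\nu$ is $p$-regular for every $p$-regular $\mu$ if and only if $\int\e^{\varepsilon|x|}\dd\nu<\infty$ for some $\varepsilon>0$.
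\end{itemize}
\end{corollary}

\begin{proof}
Necessity in (i) was established in the proof of Theorem~\ref{th1}. Sufficiency follows from Lemma~\ref{lm1} and the inequality
\[
\|(1+x^2)^nf\|_{L_p(\mu)}\le\|E\|_{L_p(\mu)}\,\|f\|_{(1+x^2)^n/|E|}.
\]
Sufficiency in (ii) follows from (i), because $|E(x)|^p=O(\e^{\varepsilon|x|})$.

Suppose that $\nu$ has no exponential moment. For each $j\ge1$ there is an integer $\xi_j$ with $|\xi_j|\ge j$ and $\nu([\xi_j-1,\xi_j])\ge\e^{-|\xi_j|/j}$, since otherwise $\e^{|x|/(2j)}$ would be $\nu$-integrable. Apply Lemma~\ref{lm3} with $\tau_j=|\xi_j|/j$ and put
\[
\mu:=\sum_{u\in S_w}w(u)^pu^{-2}\delta_u ,
\]
where $\delta_u$ is the unit mass at $u$. This measure is $p$-regular by Theorem~\ref{th1} and (i). If $\mu+\nu$ were $p$-regular, some $E\in\FF$ would belong to $L_p(\mu+\nu)$. Then $w\le K(1+x^2)/|E|$ with a constant $K>0$, and the right-hand side is a regular weight. By \eqref{dip}, for infinitely many $n$,
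\[
\int_{[x_n-1,x_n]}|E|^p\dd\nu\ge K^p\,\e^{N_n/2-N_n/n}.
\]
The right-hand side tends to infinity, a contradiction.
\end{proof}

Our last result, proved in Section~\ref{sec6}, shows that all of this is special to one variable. Recall that a $2$-regular measure on $\R^d$ is ultradeterminate and hence determinate (see \cite{ps}).

\begin{theorem}\label{th3}
Let $d\ge2$. There exists a weight $w$ on $\R^d$ such that $w^\theta\in\Wreg(\R^d)$ for every $\theta>0$, but $\PP$ is not dense in $C^{\,0}_W$ for any continuous weight $W\ge w$.

There also exist a measure $\sigma$ on $\R^d$ which is $p$-regular for all $1\le p<\infty$, and a finite non-negative measure $\nu$ with compact support, such that $\sigma+\nu$ is indeterminate.
\end{theorem}

Thus Berg's question has a negative answer in every dimension $d\ge2$.

\section{Auxiliary Results}

Estimates of the following kind go back to M.~Riesz; compare \cite[Chapters~V and~VI]{k}.

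\begin{lemma}\label{lm4}
If $Q\in\PP$ and $Q(0)=0$, then $|Q(z)|\le\e^{2I(Q)|z|}$ for all $z\in\C$.
\end{lemma}

\begin{proof}
We may assume that $Q\not\equiv0$, so that $I:=I(Q)>0$. Let $z=x+\ii y$ with $y\ne0$. For real $t$, the area of the triangle with vertices $0$, $t$, $z$ gives $|t||y|\le|z||t-z|$. Hence, by the Poisson inequality for polynomials,
\[
\log|Q(z)|\le\frac1\pi\int_\R\frac{|y|}{|t-z|^2}\log|1+\ii Q(t)|\dd t\le I\,\frac{|z|^2}{|y|}.
\]
For $|y|\ge|x|$ the right-hand side is at most $2I|y|$. In particular, $|Q(z)\e^{-2Iz}|\le1$ on the boundary of the sector $|y|\le x$. This function tends to zero at infinity in the sector, so the maximum principle gives $|Q(z)|\le\e^{2Ix}$ there. The sector $|y|\le-x$ is treated in the same way.
\end{proof}

\begin{lemma}\label{lm5}
Let $S_1\subsetneq S_2\subsetneq\dots$ be finite subsets of $\R^d$ with union $S$, and let $w:\R^d\to[0,+\infty)$ be positive exactly on $S$. Suppose that there are numbers $q_n\ge0$, $C_n\ge1$ and $m_n\to+\infty$ with the following properties.
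\begin{itemize}
\item[(i)] For each $\lambda\in S_n$ there is $L_{n,\lambda}\in\PP$ which equals $1$ at $\lambda$, vanishes on $S_n\setminus\{\lambda\}$, and satisfies $|L_{n,\lambda}(x)|\le C_n|x|^{q_n}$ for $|x|\ge1$.
\item[(ii)] If $u\in S\setminus S_n$, then $|u|\ge nC_n$ and $w(u)\le|u|^{-q_n-m_n}$.
\end{itemize}
Then $w\in\Wreg(\R^d)$.
\end{lemma}

\begin{proof}
By (ii), the infinite set $S$ has no finite limit points and $w$ is a weight. Fix $k\ge0$ and $\lambda\in S$, and let $\chi_\lambda$ be the indicator of $\{\lambda\}$. As soon as $\lambda\in S_n$ and $m_n\ge2k+1$,
\[
\sup_{u\in S}\,(1+|u|^2)^kw(u)\,|L_{n,\lambda}(u)-\chi_\lambda(u)|
\le\sup_{u\in S\setminus S_n}2^kC_n|u|^{2k-m_n}\le\frac{2^k}{n}.
\]
Every compactly supported function agrees on $S$ with a finite linear combination of the $\chi_\lambda$, and the lemma follows.
\end{proof}

\section{Proofs of Lemmas~\ref{lm1} and~\ref{lm2}}\label{sec3}

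\subsection{}
We begin with Lemma~\ref{lm1}, using the standard argument with Cauchy kernels. We may take $c=1$ in \eqref{class}. The partial products $E_n$ satisfy $1\le|E_n|\uparrow|E|$ on $\R$. By \eqref{div}, $E$ is not a polynomial, so $\deg E_n\to\infty$. Given $k\ge0$, we can therefore find $m$ and $C$ with
\[
(1+x^2)^k\le C|E_m(x)|,\qquad x\in\R .
\]
As $k$ is arbitrary, $1/|E|$ is a weight. Put $V:=(1+x^2)^k/|E|$.

For $n>m$, reflect those zeros of the polynomial $E_n/E_m$ which lie in the upper half-plane. This gives a polynomial $H_n$ with all zeros in the open lower half-plane and with $|H_n|=|E_n/E_m|$ on $\R$. Thus $\|H_n\|_V\le C$. For $\operatorname{Im}z>0$ the number $\log|H_n(z)|$ is the Poisson integral of $\log|E_n/E_m|$. It tends to $+\infty$ by \eqref{div} and monotone convergence. Hence
\[
\left\|\frac1{x-z}-\frac{1-H_n(x)/H_n(z)}{x-z}\right\|_V\le\frac{C}{|H_n(z)|\operatorname{Im}z}\longrightarrow0 .
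\]
The second fraction is a polynomial in $x$. Taking imaginary parts, we see that all Poisson kernels belong to the closure of $\PP$ in $C^{\,0}_V$. Their span is uniformly dense in the continuous functions vanishing at infinity, because a finite measure is determined by its Poisson integral. Since $V$ is bounded, the closure of $\PP$ contains all continuous functions with compact support. This proves Lemma~\ref{lm1}.

\subsection{}
We turn to Lemma~\ref{lm2}. First fix an integer $N\ge1$ with
\begin{equation}\label{chooseN}
2^{-N}\e^{4\varepsilon R}\le\delta ,
\end{equation}
and then $m$ and $C$ with $|x^NA(x)|\le C(1+x^2)^m$ on $\R$. By regularity there is $T\in\PP$ such that
\[
\Bigl\|(1+x^2)^{m+1}\Bigl(\frac1{1+x^2}-T(x)\Bigr)\Bigr\|\le\frac{\delta\,\e^{-2\varepsilon}}{C}.
\]
The real polynomial
\[
P(z):=\e^{2\varepsilon}z^N\bigl(1-(1+z^2)T(z)\bigr)
\]
then satisfies $\|AP\|\le\delta$ and $|P(\ii)|=\e^{2\varepsilon}$. By Lemma~\ref{lm4}, $I(P)\ge\varepsilon$.

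The function $t\mapsto I(tP)$ vanishes at $t=0$ and is continuous on $[0,1]$ by dominated convergence. Choose $t\in(0,1]$ with $I(tP)=\varepsilon$ and set $Q:=tP$. The first and third relations in \eqref{block} are clear, and the fourth is Lemma~\ref{lm4}. Finally, $Q$ has a zero of order at least $N$ at the origin and $|Q|\le\e^{4\varepsilon R}$ on the circle $|z|=2R$. The Schwarz lemma and \eqref{chooseN} give $|Q(z)|\le\delta$ for $|z|\le R$. Lemma~\ref{lm2} is proved.

\section{Proof of Corollary~\ref{cor1}}\label{sec4}

Since $E$ has minimal exponential type, Cauchy's inequality provides $M$ with $|E(z)|,\,|E'(z)|\le M\e^{\varepsilon|z|}$ in $\C$. With $c$ from \eqref{class}, put
\[
C_\varepsilon:=\max\{1,\;M,\;2M\e^{\varepsilon}/c\}.
\]
Then \eqref{c1} holds. Fix $x\in\R$. In the disc $|z-x|\le r_\varepsilon(x)\le1$ we have
\[
|E(z)-E(x)|\le r_\varepsilon(x)\,M\e^{\varepsilon(|x|+1)}\le c/2\le|E(x)|/2 .
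\]
So the functions $g(z):=E(z)/E(x)$ and $g^*(z):=\overline{g(\bar z)}$ map this disc into $\{|\zeta-1|\le1/2\}$. Since $W(x+t)=W(x)/|g(x+t)|$, we obtain \eqref{c2}. With principal branches, the function $W(x)\,g^{-1/2}(g^*)^{-1/2}$ is holomorphic in the disc, is bounded by $2W(x)$, and coincides with $W$ on the real diameter. Hence $W$ is real analytic, and Cauchy's inequalities give \eqref{c3}.

\section{Proof of Lemma~\ref{lm3}}\label{sec5}

We use an annihilating measure of de~Branges' form \cite{db}, built from rescaled Chebyshev polynomials. Such products are a familiar source of examples in this subject; see \cite{ai} for a recent one. Here each block receives two extra zeros, and one of them is left out of the support of the weight.

\subsection{}
Let $x\in\R$, $|x|\ge4$, and let $N\ge2$ be even. Put
\[
r:=|x|/4,\qquad y:=x+\e^{-N/3},\qquad J:=[x-1,x],\qquad t(z):=(-1)^{N/2}\,T_N(z/r),
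\]
where $T_N(\cos\vartheta)=\cos N\vartheta$. Then $t(0)=1$, and the zero set $\Lambda$ of $t$ consists of the points $\pm r\sin\frac{(2l-1)\pi}{2N}$, $1\le l\le N/2$. Since $\sin\vartheta\ge2\vartheta/\pi$ on $[0,\pi/2]$, and $|T_N'|\ge N$ at the zeros of $T_N$, we have for $\lambda\in\Lambda$
\begin{equation}\label{cheb}
\frac rN\le|\lambda|<r,\qquad |t'(\lambda)|\ge\frac1{|\lambda|},\qquad
\sum_{\lambda\in\Lambda}\frac1{\lambda^2}\le3\Bigl(\frac Nr\Bigr)^2 .
\end{equation}
The factorization $t(z)=\prod_{\lambda\in\Lambda,\,\lambda>0}(1-z^2/\lambda^2)$ shows that $|t(u)|\ge8^{N/2}\ge\e^N$ for real $|u|\ge3r$. It also shows that $t\to1$ locally uniformly as $N/r\to0$.

For $s\in J$ define
\[
b_s(z):=t(z)\,(1-z/y)\,(1-z/s).
\]
Since $3r\le|s|,|y|\le|x|+1$ and $y-s\ge\e^{-N/3}$, the zeros of $b_s$ are simple and
\begin{equation}\label{der}
|b_s'(\lambda)|\ge\frac1{3|\lambda|}\quad(\lambda\in\Lambda),\qquad
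|b_s'(u)|\ge\frac{\e^{2N/3}}{(|x|+1)^2}\quad(u\in\{s,y\}).
\end{equation}

\subsection{}
We choose the blocks inductively, starting from $\rho_0:=1$, $\ell_0:=0$, $S_0:=\emptyset$. At step $n$ let $x=\xi_j$, and let $N$ be the least even integer not less than $n(1+\tau_j)+|x|^{1/2}$. As $j\to\infty$ we have $N/r\to0$ and $N/\log|x|\to\infty$. Hence for a sufficiently large $j=j_n$, exceeding the indices chosen before,
\begin{gather}
|x|\ge4,\qquad r/N\ge2\rho_{n-1},\qquad 9(2\rho_{n-1})^{\ell_{n-1}}(N/r)^2\le2^{-n},\label{r1}\\
|b_s(u)-1|\le2^{-n-1}\qquad(|u|\le\rho_{n-1},\ s\in J),\label{r2}\\
|y|^{3-\ell_{n-1}}\ge\e^{-N/n},\qquad (|x|+1)^2\le2^{-n}\e^{N/6}.\label{r3}
\end{gather}
Denote the resulting objects by $x_n$, $y_n$, $N_n$, $J_n$, $\Lambda_n$, $b_{n,s}$. Set
\[
\ell_n:=\ell_{n-1}+N_n+2,\qquad S_n:=S_{n-1}\cup\Lambda_n\cup\{y_n\},
\]
and
\[
w(u):=|u|^{3-\ell_{n-1}},\qquad u\in\Lambda_n\cup\{y_n\}.
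\]
The set $S_n$ has $\ell_n-n$ points, so its fundamental Lagrange polynomials have degree $q_n:=\ell_n-n-1$. Choose $C_n\ge1$ so that they satisfy condition (i) of Lemma~\ref{lm5}, and put $\rho_n:=\max\{|x_n|+1,\,nC_n\}$. Then
\begin{equation}\label{annulus}
2\rho_{n-1}\le|u|\le\rho_n,\qquad u\in\Lambda_n\cup J_n\cup\{y_n\}.
\end{equation}

Let $w:=0$ outside $S:=\bigcup S_n$. For $u\in S\setminus S_n$ we have $|u|\ge nC_n$ and
\[
w(u)\le|u|^{3-\ell_n}=|u|^{-q_n-(n-2)}.
\]
By Lemma~\ref{lm5}, $w$ is a regular weight. Inequality \eqref{peak} is contained in \eqref{r3}. The convergence of $\sum_{u\in S}u^{-2}$ follows from \eqref{cheb}, \eqref{r1} and $|y_n|\ge2^n$.

\subsection{}
Suppose that a regular weight $W\ge w$ violates \eqref{dip}. In view of Theorem~\ref{th1} we may enlarge $W$ and assume that $W>0$ on $\R$. There are $n_0\ge2$ and points $s_n\in J_n$, $n\ge1$, such that $W(s_n)>\e^{-N_n/2}$ for $n\ge n_0$. By \eqref{peak}, also $W(y_n)\ge\e^{-N_n/2}$ for these $n$. Put
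\[
D_0:=1,\qquad D_n:=\prod_{k\le n}b_{k,s_k},\qquad Z_n:=\Lambda_n\cup\{s_n,y_n\}.
\]
By \eqref{annulus}, $D_n$ has $\ell_n$ simple zeros, all in $[-\rho_n,\rho_n]$, and $D_n(0)=1$. Hence
\[
|D_{n-1}(u)|\ge\Bigl(\frac{|u|}{2\rho_{n-1}}\Bigr)^{\ell_{n-1}}\ge1,\qquad u\in Z_n .
\]
Together with \eqref{cheb}, \eqref{der} and \eqref{r1} this gives
\[
\sum_{\lambda\in\Lambda_n}\frac1{w(\lambda)|D_n'(\lambda)|}
\le3(2\rho_{n-1})^{\ell_{n-1}}\sum_{\lambda\in\Lambda_n}\frac1{\lambda^2}\le2^{-n}.
\]
For $u\in\{s_n,y_n\}$ we get $|D_n'(u)|\ge2^n\e^{N_n/2}$ from \eqref{der} and \eqref{r3}. Therefore
\begin{equation}\label{sum}
\sum_{n\ge1}\sum_{u\in Z_n}\frac1{W(u)|D_n'(u)|}<\infty .
\end{equation}

Let $u\in Z_n$ and $m\ge n$. Then $D_m'(u)=D_n'(u)\prod_{n<k\le m}b_{k,s_k}(u)$. By \eqref{r2}, $|D_m'(u)|\ge|D_n'(u)|/2$, and $D_m'(u)$ has a finite non-zero limit $\Delta(u)$ as $m\to\infty$. For $P\in\PP$ and $\ell_m\ge\deg P+2$, Lagrange's formula gives
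\[
\sum_{n\le m}\sum_{u\in Z_n}\frac{P(u)}{D_m'(u)}=0 .
\]
Since $PW$ is bounded, \eqref{sum} allows us to let $m\to\infty$ by dominated convergence. Thus
\[
f\longmapsto\sum_{n\ge1}\sum_{u\in Z_n}\frac{f(u)}{\Delta(u)}
\]
is a non-zero continuous functional on $C^{\,0}_W$ which vanishes on $\PP$. This contradicts the regularity of $W$ and proves Lemma~\ref{lm3}.

\section{Proof of Theorem~\ref{th3}}\label{sec6}

All sets and measures will lie in a coordinate plane $\R^2\subset\R^d$. Let $\PP_q$ be the space of real polynomials in two variables of degree at most $q$, so that $\dim\PP_q=(q+1)(q+2)/2$. Call a finite set $X\subset\R^2$ \emph{$q$-interpolating} if every function on $X$ is the restriction of an element of $\PP_q$.

If $X$ is $q$-interpolating and $\card X<\dim\PP_q$, then some non-zero $P\in\PP_q$ vanishes on $X$. Adding any point at which $P\ne0$ keeps the set $q$-interpolating, and such points are dense in the plane.

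\subsection{}
We construct $q_n$-interpolating sets $S_n$ and finitely supported real measures $\mu_n$ which annihilate $\PP_{\ell_n}$, where $\ell_n:=nq_n$. Start with
\[
q_1:=1,\qquad S_1:=\{0\},\qquad \mu_1:=\delta_a-2\delta_0+\delta_{-a},\quad |a|=1/2 .
\]
Suppose that $q_n$, $S_n$, $\mu_n$ are given. Choose polynomials $L_{n,\lambda}\in\PP_{q_n}$ and $C_n\ge1$ as in Lemma~\ref{lm5}(i), and let $\rho_n:=\max_{k\le n}kC_k$.

The measure $\mu_n$ is carried by finitely many lines $\R v_1,\dots,\R v_m$, where $|v_i|=1$. Choose $q=q_{n+1}>q_n$ so large that, with $\ell=\ell_{n+1}=(n+1)q$,
\begin{equation}\label{count}
\card S_n+m(\ell+1)\le\dim\PP_q .
\end{equation}
This is possible because the left-hand side is linear in $q$ and the right-hand side is quadratic. It is here that the second variable is needed.

Let $P\in\PP_\ell$ have homogeneous components $P_k$. Since $\mu_n$ annihilates $\PP_{\ell_n}$,
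\[
\int P\dd\mu_n=\sum_{i=1}^m\ \sum_{k=\ell_n+1}^{\ell}c_{ik}P_k(v_i)
\]
with constants $c_{ik}$ independent of $P$. Interpolation of the polynomial $t\mapsto P(tRv_i)$ at $t=1,\dots,\ell+1$ gives
\[
P_k(v_i)=R^{-k}\sum_{j=1}^{\ell+1}a_{kj}P(jRv_i),
\]
where the $a_{kj}$ depend only on $\ell$. Therefore
\begin{equation}\label{far}
\int P\dd\mu_n=\sum_{i,j}\gamma_{ij}P(jRv_i),\qquad \gamma_{ij}=O(R^{-\ell_n-1})\quad(R\to\infty),
\end{equation}
with $\gamma_{ij}$ independent of $P$. Fix $R>\rho_n$ such that $\sum_{i,j}|\gamma_{ij}|(jR)^{\ell_n}<2^{-n}$.

Fix also a finite set $Y_n\subset\{0<|x|\le2^{-n}\}$ on which no non-zero element of $\PP_\ell$ vanishes identically. Every linear functional on $\PP_\ell$ is represented by a measure on $Y_n$, which can be chosen to depend linearly, hence continuously, on the functional.

By \eqref{count}, we can select one after another distinct points $u_{ij}\notin S_n$, arbitrarily close to $jRv_i$, so that $S_{n+1}:=S_n\cup\{u_{ij}\}$ is $q$-interpolating. Put $\alpha_n:=-\sum_{i,j}\gamma_{ij}\delta_{u_{ij}}$. If the points are close enough, then $|u_{ij}|>\rho_n$ and
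\begin{equation}\label{alpha}
\int|x|^{\ell_n}\dd|\alpha_n|<2^{-n}.
\end{equation}
Moreover, by \eqref{far}, the functional defined by $\mu_n+\alpha_n$ on $\PP_\ell$ is as small as we please. We may thus arrange that there is a real measure $\beta_n$ on $Y_n$, of total variation at most $2^{-n}$, such that
\[
\mu_{n+1}:=\mu_n+\alpha_n+\beta_n
\]
annihilates $\PP_\ell$. This completes the inductive step.

\subsection{}
Define $w$ on $\R^d$ by
\[
w(0):=1,\qquad w(u):=|u|^{-\ell_n/2}\quad(u\in S_{n+1}\setminus S_n),
\]
and $w:=0$ elsewhere. For each $\theta>0$, Lemma~\ref{lm5} applies to $w^\theta$ with $m_n=(\theta n/2-1)q_n$. Hence $w^\theta\in\Wreg(\R^d)$.

Put $\alpha:=\sum\alpha_n$, $\beta:=\mu_1+\sum\beta_n$ and $\mu:=\alpha+\beta$. The measure $\beta$ is finite and is carried by $\{|x|\le1/2\}$. It has mass $-2$ at the origin and only finitely many atoms outside any neighborhood of the origin. The measure $\alpha$ is carried by $\{|x|>1\}$, and by \eqref{alpha},
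\begin{equation}\label{w2}
\int w^{-2}\dd|\alpha|\le1 .
\end{equation}
Consequently $|\mu|$ has finite moments, and $\int P\dd\mu=\lim\int P\dd\mu_n=0$ for every polynomial $P$ on $\R^d$.

Let $W\ge w$ be a continuous weight. Then $W\ge1/2$ in a ball centered at the origin. Let $T(x)$ be the product of $|x-b|^2$ over the atoms $b$ of $\beta$ outside this ball. The measure $T\dd\mu$ annihilates $\PP$ and has non-zero mass at the origin. Since $Tw$ is bounded, \eqref{w2} yields $\int(T/W)\dd|\mu|<\infty$. So $T\dd\mu$ defines a non-zero continuous functional on $C^{\,0}_W$, and $\PP$ is not dense in this space.

Finally, take $\sigma:=|\alpha|$ and $\nu:=|\beta|$. By \eqref{w2},
\[
\|(1+|x|^2)^nf\|_{L_p(\sigma)}\le\|f\|_{(1+|x|^2)^nw^{2/p}},
\]
so the regularity of $w^{2/p}$ shows that $\sigma$ is $p$-regular for every $p$. On the other hand, $\sigma+\nu=|\mu|$ has the same moments as the different non-negative measure $|\mu|+\mu$. Theorem~\ref{th3} is proved.

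\end{document}
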